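# A slice theorem for arbitrary canonical actions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We remove the properness hypothesis from the symplectic slice theorem of Ortega and Ratiu [OR02]. Near any orbit, an arbitrary canonical action is a coisotropic reduction of the space used in the proper case, with the quadratic momentum map of the symplectic normal space replaced by a *constraint function*. Up to Hamiltonian isotopy, this function is a complete local invariant. We also decide when a tubular model survives: a polynomial symplectic tube exists exactly when the underlying smooth action has a linear slice, whatever the isotropy group. Among connected isotropy groups, only the compact ones guarantee a slice. Finally, we extend the normal form to canonical actions on Poisson manifolds, with neither properness nor a momentum map.

## Contents

1. Introduction
2. A normal form for arbitrary canonical actions
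3. The reconstruction equations without properness
4. Actions that admit a slice
5. Canonical actions on Poisson manifolds

# 1 Introduction

Let a Lie group $G$ act canonically on a finite dimensional symplectic manifold $(M,\omega)$, and let $m\in M$ have isotropy group $H$. When the action is proper, an invariant neighborhood of $G\cdot m$ is symplectomorphic to a neighborhood of the zero section in a twisted product $G\times_H(\mathfrak m^*\times V)$, built from linear data at $m$. This is due to Marle [Mar85] and to Guillemin and Sternberg [GS84] for Hamiltonian actions. Ortega and Ratiu [OR02, Theorem 2.2] and Benoist [Ben02] proved it without a momentum map.

The results known to us for non proper actions require other structure. Losev [Los06] treats closed orbits of reductive groups on affine varieties, and Miranda [Mir15] treats fixed points of analytic semisimple actions. Crooks, Goldin, and Loizides [CGL25] study cross-sections for complex reductive groups. Ziegler [Zie14] characterizes induced Hamiltonian spaces by a system of imprimitivity. On the negative side, Timashev and Zhgoon [TZ11] observed that even a Lagrangian orbit need not have a cotangent bundle as its equivariant model.

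In Section 2 we prove a normal form with **no hypothesis on the group, the action, or the orbit**. The model in [OR02] is the reduction of a symplectic space $G\times\mathfrak k^*_r\times V$ along the constraint $\nu_{\mathfrak h}=\mathbf J_V(v)$. We show that the same space serves for every canonical action, once constraints $\nu_{\mathfrak h}=F(\rho,v)$ are allowed. We also determine exactly when two functions $F$ describe the same germ. Section 3 gives Hamilton's equations in these variables.

Section 4 shows that the obstruction to a symplectic tube lies entirely in the smooth action. For any $H$, a linear slice exists if and only if there is a symplectic tube of degree two. Whenever the twisted product of [OR02] is defined, it can be taken as this tube, so their theorem is recovered from that of Palais [Pal61]. We prove a similar equivalence for nonlinear slices, and we show that every noncompact connected $H$ is the isotropy group of a canonical action with no slice.

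Section 5 removes nondegeneracy as well. Earlier equivariant normal forms on Poisson manifolds cover fixed points of compact groups [FM17], infinitesimally free proper Hamiltonian actions [FM23], and $b$-symplectic manifolds [BKM23]. Ours covers every orbit of every canonical action. Its proof rests on the normal form around Dirac transversals of Bursztyn, Lima, and Meinrenken [BLM19].

# 2 A normal form for arbitrary canonical actions

Everything is smooth, and $\mathbf i_{X_f}\omega=\mathbf df$. We write $\xi_M$ for the generator of $\xi\in\mathfrak g$ and $\theta$ for the left invariant Maurer–Cartan form of $G$. The construction has four ingredients.

**(i) The linear data.** Let $\Sigma(\xi,\eta):=\omega(\xi_M(m),\eta_M(m))$ be the ***Chu cocycle***. We also regard it as a closed left invariant two-form on $G$, which descends to $G/H$. Its kernel $\mathfrak k$ contains the Lie algebra $\mathfrak h$ of $H$. The ***symplectic normal space*** $V:=(\mathfrak g\cdot m)^\omega/\mathfrak k\cdot m$ is a symplectic representation of $H$, with form $\omega_V$ and momentum map $\langle\mathbf J_V(v),\zeta\rangle=\frac12\omega_V(\zeta\cdot v,v)$. Fix vector space splittings
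$$\mathfrak g=\mathfrak h\oplus\mathfrak m\oplus\mathfrak q,\qquad \mathfrak k=\mathfrak h\oplus\mathfrak m, \tag{2.1}$$
and the dual splitting of $\mathfrak g^*$. Subscripts denote components. We do **not** assume that (2.1) is $\operatorname{Ad}_H$-invariant.

**(ii) Witt maps.** A ***Witt map*** is a linear map $\ell:\mathfrak m^*\times V\to T_mM$ such that
$$\ell^*\omega=\omega_V,\qquad \omega(\xi_M(m),\ell(\rho,v))=\langle\rho,\xi\rangle\quad\text{for all }\xi\in\mathfrak g .$$
It is an isomorphism onto a complement of $\mathfrak g\cdot m$. Indeed, if $\ell(\rho,v)\in\mathfrak g\cdot m$, pairing with $\mathfrak k\cdot m$ gives $\rho=0$, and pairing with $\ell(V)$ gives $v=0$. The dimensions then match.

To construct one, choose a linear map $p:T_mM\to\mathfrak m$ with $p(\xi_M(m))=\xi_{\mathfrak m}$, and define $u_\rho\in T_mM$ by $\omega(\cdot,u_\rho)=\langle\rho,p(\cdot)\rangle$. The vectors
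$$\ell(\rho,0):=u_\rho-\tfrac12\big(p(u_\rho)\big)_M(m)$$
form an isotropic subspace. Let $\ell(0,v)$ be the unique representative of $v$ that is $\omega$-orthogonal to this subspace. If (2.1) is invariant and $\mathfrak g\cdot m$ has an $H$-invariant complement, then $p$, and hence $\ell$, can be taken equivariant.

The set of Witt maps is connected. To see this, note that each of them gives a symplectic isomorphism $(\xi,\rho,v)\mapsto\xi_M(m)+\ell(\rho,v)$ from $T^*\mathfrak m\times V$ to $(\mathfrak q\cdot m)^\omega$. They therefore form one orbit of the group of symplectic automorphisms of $(\mathfrak q\cdot m)^\omega$ that fix $\mathfrak m\cdot m$ pointwise. This group is an extension of $\mathrm{Sp}(V)$ by a connected unipotent group.

**(iii) A pull-back formula.** Let $S$ be connected and let $s:S\to M$ satisfy $s(o)=m$. Suppose that $\mu:S\to\mathfrak g^*$ satisfies
$$\mu(o)=0,\qquad \mathbf d\langle\mu,\xi\rangle=s^*\mathbf i_{\xi_M}\omega .$$
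We call $\mu$ the ***momentum*** of $s$. It exists if $S$ is simply connected. It is unique, so it is $H$-equivariant whenever $H$ acts on $S$ fixing $o$ and $s$ is equivariant.

Since $\mathbf d(\omega(\xi_M,\eta_M))=\mathbf i_{[\xi,\eta]_M}\omega$, we have $\omega(\xi_M,\eta_M)\circ s=\Sigma(\xi,\eta)+\langle\mu,[\xi,\eta]\rangle$. The map $\Phi(g,y):=g\cdot s(y)$ sends the left trivialized vector $(\xi,u)$ to $g\cdot(\xi_M+Ts\,u)$. Hence
$$\Phi^*\omega=\Sigma-\mathbf d\langle\mu,\theta\rangle+s^*\omega. \tag{2.2}$$

**(iv) The ambient space.** For $\nu\in\mathfrak k^*$ put $c_\nu:=\Sigma+\langle\nu,[\cdot,\cdot]\rangle$. Let $\mathfrak k_r^*$ be the open neighborhood of $0$ on which $c_\nu|_{\mathfrak q}$ is nondegenerate. Following [OR02], set
$$E:=G\times\mathfrak k_r^*\times V,\qquad \Omega:=\Sigma-\mathbf d\langle\nu,\theta\rangle+\omega_V .$$
In the left trivialization,
$$\Omega\big((\xi,\sigma,w),(\xi',\sigma',w')\big)=\langle\sigma',\xi\rangle-\langle\sigma,\xi'\rangle+c_\nu(\xi,\xi')+\omega_V(w,w'). \tag{2.3}$$
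Thus $\Omega$ is symplectic. The Hamiltonian vector field of a function $f(\nu,v)$ is the vector $(\xi,\dot\nu,\dot v)$ determined by
$$\xi_{\mathfrak k}=D_\nu f,\qquad c_\nu(\xi,\cdot)|_{\mathfrak q}=0,\qquad \dot\nu=c_\nu(\xi,\cdot)|_{\mathfrak k},\qquad \omega_V(\dot v,\cdot)=D_vf. \tag{2.4}$$

We can now define the models. Let $B$ be a neighborhood of $0$ in $\mathfrak m^*\times V$. A ***constraint function*** is a map $F:B\to\mathfrak h^*$, with $F(0)=0$ and $DF(0)=0$, such that
$$C_F:=\{(g,\rho+F(\rho,v),v)\mid g\in G,\ (\rho,v)\in B\}\cong G\times B$$
is coisotropic in $E$. Equivalently, the components of $\nu_{\mathfrak h}-F$ Poisson commute on $C_F$. By (2.4), this is an explicit first order differential equation for $F$.

**Proposition 2.1 (The local models)** *Let $F$ be a constraint function, and let $M_F$ be the local leaf space at $(e,0,0)$ of the characteristic foliation of $C_F$. Then $M_F$ is symplectic and carries a canonical $\mathfrak g$-action. At its base point the isotropy algebra is $\mathfrak h$, the Chu cocycle is $\Sigma$, and the symplectic normal space is $V$.*

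**Proof.** The form and the generators descend, because $C_F$ is coisotropic and $G$-invariant. Its tangent space at $(e,0,0)$ is $\mathfrak g\oplus\mathfrak m^*\oplus V$, on which (2.3) has kernel $\mathfrak h$. The three assertions about the base point follow from (2.3) on the quotient. ∎

**Theorem 2.2 (Slice Theorem for arbitrary canonical actions)** *Let a Lie group $G$ act canonically on $(M,\omega)$, and let $m\in M$. There exist a constraint function $F$, an open invariant neighborhood $U$ of $G\cdot m$, and an equivariant surjective submersion $\Phi:C_F\to U$ such that*
$$\Phi(e,0,0)=m,\qquad \Phi^*\omega=\Sigma-\mathbf d\langle\rho+F(\rho,v),\theta\rangle+\omega_V=\Omega|_{C_F}.$$
*The components of the fibers of $\Phi$ are the characteristic leaves of $C_F$. Moreover, $F(0,v)=\mathbf J_V(v)+O(|v|^3)$.*

**Proof.** Let $\mathbf J$ be the momentum of the inclusion of a ball around $m$. Call a germ $s:(\mathfrak m^*\times V,0)\to(M,m)$ ***normal*** if
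$$\mathbf J_{\mathfrak q}\circ s=0,\qquad \mathbf J_{\mathfrak m}\circ s=\rho,\qquad s^*\omega=\omega_V .$$

We first construct a normal germ. As in the cross-section argument of [GS84b], the nondegeneracy of $\Sigma|_{\mathfrak q}$ makes $M':=\mathbf J_{\mathfrak q}^{-1}(0)$ a symplectic submanifold near $m$, with tangent space $(\mathfrak q\cdot m)^\omega$. Take a Darboux chart $\chi:(T_mM',0)\to(M',m)$ tangent to the identity. Put $s':=\chi\circ\ell$, with $\ell$ as constructed in (ii). The map
$$(\rho,v)\longmapsto\big(\mathbf J_{\mathfrak m}(s'(\rho,v)),v\big) \tag{2.5}$$
is tangent to the identity and preserves $\omega_V$. Composing $s'$ with its inverse gives a normal germ $s$ with derivative $\ell$.

Set $F:=\mathbf J_{\mathfrak h}\circ s$ and $\Phi(g,\rho,v):=g\cdot s(\rho,v)$. For $\zeta\in\mathfrak h$, the function $\langle\mathbf J,\zeta\rangle$ is critical at $m$, with Hessian $\omega(\zeta\cdot u,u')$. This gives $DF(0)=0$ and the expansion of $F(0,v)$.

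On a small ball $B$ the map $s$ is transverse to the orbits, so $\Phi$ is a submersion onto an open invariant set. The formula for $\Phi^*\omega$ is (2.2). Its kernel is $\ker T\Phi$, whose rank $\dim\mathfrak h$ equals the codimension of $C_F$. Hence $C_F$ is coisotropic, with characteristic distribution $\ker T\Phi$. ∎

The proof is local, so it applies to Lie algebra actions as well. Every germ with the given linear data is therefore some $M_F$. It remains to compare different functions $F$. By an isomorphism of germs we mean a symplectomorphism that matches base points and intertwines the generators.

**Theorem 2.3 (Classification)** *Fix $\mathfrak g$, $\Sigma$, the splitting (2.1), and the symplectic vector space $V$. The germs $M_{F_0}$ and $M_{F_1}$ are isomorphic if and only if there is a smooth family of functions $f_t(\nu,v)$, $t\in[0,1]$, with $\mathbf df_t(0)=0$, whose Hamiltonian flow carries $C_{F_0}$ to $C_{F_1}$ near $G\times\{0\}$.*

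**Proof.** Such a flow is symplectic and equivariant, and it fixes $(e,0,0)$. It therefore induces an isomorphism of the local leaf spaces.

Conversely, identify both germs with one germ $(M,m)$. By (2.3), projecting $\{e\}\times B\subset C_{F_i}$ to $M$ gives normal germs $s_i$ with $\mathbf J_{\mathfrak h}\circ s_i=F_i$. In the chart $\chi$, the maps $y\mapsto t^{-1}s_i(ty)$ join $s_i$ to its derivative, which is a Witt map. By (ii), we obtain a smooth path from $s_0$ to $s_1$ of germs into $M'$, each of which pulls $\omega$ back to $\omega_V$ and has a Witt map as derivative. Correcting each by the inverse of (2.5) leaves the endpoints unchanged and gives a path of normal germs $s_t$. Let $F_t$ and $\Phi_t$ be the corresponding objects of Theorem 2.2.

Since $s_t^*\omega$ does not depend on $t$, the one-form $\omega(\dot s_t,Ts_t\,\cdot)$ is closed. Write it as $\mathbf df_t$, with $f_t=f_t(\rho,v)$ and $f_t(0)=0$. As $\dot s_t(0)=0$, we have $\mathbf df_t(0)=0$. Also $\omega(\dot s_t,\xi_M)=-\langle\dot F_t,\xi\rangle$. Therefore
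$$\omega(\dot\Phi_t,T\Phi_t\,\cdot)=\mathbf df_t-\langle\dot F_t,\theta\rangle=\Omega\big(X_{f_t}+(0,\dot F_t,0),\,\cdot\,\big)\big|_{C_{F_t}} .$$
The left side annihilates $\ker T\Phi_t=(TC_{F_t})^\Omega$. Hence $X_{f_t}+(0,\dot F_t,0)$ is tangent to $C_{F_t}$. Since $(0,\dot F_t,0)$ is the velocity of the moving graph, the flow of $X_{-f_t}$ carries $C_{F_0}$ to $C_{F_t}$. ∎

**Remark 2.4** The function $F$ cannot be replaced by any finite jet. Let $\mathbb R^2$ act on $T^*\mathbb R$ through the Hamiltonians $p$ and $F(p)$, where $F(0)=F'(0)=0$. At the origin $\Sigma=0$, $V=0$, and the constraint function is $F$. By (2.4), all the flows in Theorem 2.3 fix $\nu$. Distinct germs $F$ thus give non isomorphic actions, even if their Taylor series agree. ♦

# 3 The reconstruction equations without properness

Let $K\in C^\infty(U)^G$ and put $f:=K\circ s$. Regard $f(\rho,v)$ as a function on $E$ that is independent of $g$ and $\nu_{\mathfrak h}$. Its restriction to $C_F$ is $\Phi^*K$, so $\mathbf df$ annihilates the characteristic distribution. Hence $X_f$ is tangent to $C_F$, and $\Phi^*\omega=\Omega|_{C_F}$ shows that it is $\Phi$-related to $X_K$.

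By (2.4), the integral curves of $X_K$ in $U$ are locally the curves $g(t)\cdot s(\rho(t),v(t))$ that satisfy
$$\dot g=T_eL_g(D_\rho f+\psi),\qquad \dot\rho=\big(\operatorname{ad}^*_{D_\rho f+\psi}\nu\big)_{\mathfrak m},\qquad \omega_V(\dot v,\cdot)=D_vf .$$
Here $\nu=\rho+F(\rho,v)$, and $\psi\in\mathfrak q$ is the unique solution of the linear equation
$$\Sigma(\psi,\cdot)|_{\mathfrak q}+\big(\operatorname{ad}^*_{D_\rho f+\psi}\nu\big)_{\mathfrak q}=0 .$$
The reconstruction equations of [OR02, Section 3] therefore hold for every canonical action, with $F$ in place of $\mathbf J_V$.

# 4 Actions that admit a slice

We now ask when the quotient in Theorem 2.2 can be replaced by a twisted product. Orbits need not be embedded, so we allow models that map to $M$ by local diffeomorphisms.

**Definition 4.1** *A **slice** at $m$ is an $H$-manifold $S$ with a fixed point $o$, together with an equivariant map $s:(S,o)\to(M,m)$, such that the induced map $G\times_HS\to M$ is a local diffeomorphism. The slice is **embedded** if this map is injective. It is **linear** if $S$ is an invariant open neighborhood of $o=0$ in a representation of $H$.*

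*We say that $M$ is **modelled at $m$** on a pointed $G$-space $(Y,y)$ if an invariant open neighborhood of $y$ admits an equivariant local symplectomorphism to $M$ that sends $y$ to $m$. The model is **faithful** if this map is injective.*

Proper actions have embedded linear slices [Pal61]. Our arguments use only flows and radial homotopies, and never average over $H$.

**Lemma 4.2 (Moser's method)** *Let $\omega_0$ be a closed invariant two-form on a $G$-manifold. Let $\lambda_t$, $t\in[0,1]$, be a smooth family of invariant one-forms that vanish at $y$, and suppose that each $\omega_0+\mathbf d\lambda_t$ is nondegenerate at $y$. Then the forms at $t=0$ and $t=1$ correspond under an equivariant diffeomorphism between invariant neighborhoods of $y$. It fixes the common zeros of the $\lambda_t$.*

**Proof.** Solve $\mathbf i_{Z_t}(\omega_0+\mathbf d\lambda_t)=-\dot\lambda_t$ wherever the form is nondegenerate. The field $Z_t$ is invariant and vanishes at $y$. The points whose trajectories exist up to time one form an open invariant set containing $y$, and the time one map is as required. ∎

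To obtain the primitives, note that an invariant open neighborhood of the zero section of a $G$-vector bundle contains one that is also star-shaped, namely the set of vectors whose whole segment to zero lies in it. On that set, consider a closed invariant two-form whose pull-back to the zero section is zero. The radial homotopy operator gives it an invariant primitive that vanishes at every point of the zero section.

We next define the tubes. Let $W$ be a representation of $H$ with an invariant skew form $\tau$. Let $\beta:W\to\mathfrak h^\circ\subset\mathfrak g^*$ be linear and $Q:W\to\mathfrak g^*$ be quadratic, both equivariant, with
$$\langle Q(w),\zeta\rangle=\tfrac12\tau(\zeta\cdot w,w)\qquad\text{for all }\zeta\in\mathfrak h. \tag{4.1}$$
The one-form
$$\lambda=\tfrac12\tau(w,\mathbf dw)-\langle\beta(w)+Q(w),\theta\rangle \tag{4.2}$$
on $G\times W$ is $H$-invariant and annihilates the generators $(-\zeta,\zeta\cdot w)$. It therefore descends to $G\times_HW$. At the base point $[e,0]$, the value of $\Sigma+\mathbf d\lambda$ is the form on $\mathfrak g/\mathfrak h\oplus W$ given by
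$$b\big((\xi,w),(\xi',w')\big)=\Sigma(\xi,\xi')+\langle\beta(w'),\xi\rangle-\langle\beta(w),\xi'\rangle+\tau(w,w'). \tag{4.3}$$
If $b$ is nondegenerate, we call $(G\times_HW,\Sigma+\mathbf d\lambda)$ a ***quadratic tube***.

When (2.1) is invariant, the twisted product $G\times_H(\mathfrak m^*\times V)$ of [OR02] is defined. It is the quadratic tube with
$$\lambda^0:=\tfrac12\omega_V(v,\mathbf dv)-\langle\rho+\mathbf J_V(v),\theta\rangle, \tag{4.4}$$
and it corresponds to $F=\mathbf J_V$.

**Theorem 4.3 (Linear slices)** *Let $G$ act canonically on $(M,\omega)$, with arbitrary isotropy group $H$ at $m$.*

**(i)** *$M$ is modelled at $m$ on a quadratic tube if and only if the action has a linear slice at $m$.*

**(ii)** *Near its zero section, a quadratic tube is determined up to isomorphism by $W$ and the bilinear form $b$.*

**(iii)** *If (2.1) is invariant, the tube in (i) can be taken to be $\big(G\times_H(\mathfrak m^*\times V),\Sigma+\mathbf d\lambda^0\big)$.*

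*If the slice is embedded, these models are faithful.*

**Proof.** **(i)** The fiber of a model over $eH$ is a linear slice. Conversely, let $S\subset W$ be a linear slice, which we may take to be star-shaped. Replace $M$ by $G\times_HS$, and let $\mu$ be the momentum of $s$. Let $\beta$ and $Q$ be the linear and quadratic terms of the Taylor series of $\mu$, and put $\tau:=(s^*\omega)(0)$. All three are equivariant, because $H$ acts linearly.

For $\zeta\in\mathfrak h$ we have $\mathbf d\langle\mu,\zeta\rangle=\mathbf i_{\zeta\cdot w}s^*\omega$. The constant and linear terms of this identity give $\beta(W)\subset\mathfrak h^\circ$ and (4.1). By (2.2), the forms $\omega$ and $\Sigma+\mathbf d\lambda$ agree along the zero section. Apply Lemma 4.2 to the segment joining them, using the radial primitive of their difference.

**(ii)** Two tubes with the same $b$ agree along the zero section, so the same argument applies.

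**(iii)** Any invariant skew form $b$ on $\mathfrak g/\mathfrak h\oplus W$ that extends $\Sigma$ determines $\beta$ and $\tau$ by (4.3). Since $\mathfrak h^*\subset\mathfrak g^*$ is now invariant, the $\mathfrak h^*$-valued solution $Q$ of (4.1) is equivariant. Let $\lambda_b$ be the resulting form (4.2). By (ii), we may assume that our tube is given by $\lambda_b$.

Choose an equivariant Witt map $\ell$. Its $W$-component identifies $\mathfrak m^*\times V$ with $W$, so that $\ell(w)=(\varphi(w),w)$. Put
$$A_t(\xi,w):=(\xi+t\varphi(w),w),\qquad b_t:=A_t^*b .$$
Each $b_t$ is invariant and nondegenerate, and extends $\Sigma$. By the definition of a Witt map, $\lambda_{b_1}=\lambda^0$. Apply Lemma 4.2 to the path $\lambda_{b_t}$.

Apart from $G\times_HS\to M$, all the maps used are injective. This proves the last assertion. ∎

**Corollary 4.4** *The action is modelled at $m$ on $G\times_H(\mathfrak m^*\times V)$ if either*

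**(i)** *$H$ is compact, or*

**(ii)** *$H$ is connected and semisimple, and acts analytically near $m$.*

**Proof.** In both cases $\mathfrak g$ and $T_mM$ are completely reducible. We can thus choose (2.1) invariant, together with an invariant complement $W$ of $\mathfrak g\cdot m$. In case (i), Bochner's linearization theorem gives a linear slice.

In case (ii), an analytic action of a semisimple Lie algebra is linearizable at a fixed point [GS68, Kus67]. This gives an $\mathfrak h$-equivariant map $s$, transverse to the orbits, from a small ball $B\subset W$ to $M$. We extend it by orbital convexity, as in [Sja95].

Write a Cartan decomposition $H=K\exp\mathfrak p$, with $K$ connected. Define $B$ by a norm for which $K$ acts orthogonally and $\mathfrak p$ acts symmetrically. For $x\in\mathfrak p$ the function $t\mapsto|\exp(tx)w|^2$ is convex. Thus, if $w$ and $hw$ lie in $B$, there is a path $h_t$ from $e$ to $h$ with $h_tw\in B$, and it follows that $s(hw)=h\cdot s(w)$. So $s$ extends equivariantly to a linear slice $H\cdot B$. ∎

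At a fixed point of $G$, case (ii) reduces to the linearization theorem of [Mir15].

We turn to nonlinear slices, assuming that (2.1) is invariant. Let $(X,\omega_X)$ be a symplectic $H$-manifold with a fixed point $o$ and an equivariant momentum map $\mathbf J_X$ that vanishes at $o$. The form $\Sigma-\mathbf d\langle\rho+\mathbf J_X,\theta\rangle+\omega_X$ descends to
$$Y(X):=G\times_H(\mathfrak m^*\times X),$$
and it is nondegenerate at $[e,0,o]$. When $\Sigma=0$, this is the induced space $(T^*G\times X)/\!/H$.

**Theorem 4.5 (Nonlinear slices)** *Suppose that (2.1) is invariant. Then $M$ is modelled at $m$ on some $Y(X)$ if and only if the action has a slice at $m$. A simply connected embedded slice gives a faithful model.*

**Proof.** A model provides a slice, as before. Conversely, given a slice, pass to the universal cover of the component of $o$. The action of $H$ lifts because it fixes $o$. We may therefore assume that $M=G\times_HS$ with $S$ simply connected.

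**Removing the $\mathfrak q$-component of the momentum.** Let $f$ be the $\mathfrak q$-component of the momentum of the equivariant map $\mathfrak q\times S\to M$, $(\xi,y)\mapsto\exp\xi\cdot s(y)$. The derivative $D_\xi f(0,o)$ is given by $\Sigma|_{\mathfrak q}$, so it is invertible. On the open set where $D_\xi f$ is invertible, solve
$$D_\xi f(\xi_t,y)\,\dot\xi_t=-f(0,y),\qquad\xi_0=0 .$$
For $y=o$ the solution is constant. It therefore exists up to time one for $y$ in an invariant open neighborhood of $o$. There $\xi_1(y)$ is equivariant and $f(\xi_1(y),y)=0$. The map $[g,y]\mapsto[g\exp\xi_1(y),y]$ is an equivariant diffeomorphism of the corresponding tube. After applying it, we have a slice whose momentum satisfies $\mu_{\mathfrak q}=0$.

**Splitting off $\mathfrak m^*$.** Now $T_oS$ is a complement of $\mathfrak m\cdot m$ in $(\mathfrak q\cdot m)^\omega$. Hence $T_o\mu_{\mathfrak m}$ is onto, and its kernel projects isomorphically to $V$. Shrink $S$ to the invariant open set on which $\mu_{\mathfrak m}$ is a submersion with symplectic fibers. Put $X:=\mu_{\mathfrak m}^{-1}(0)$ and $\mathbf J_X:=\mu_{\mathfrak h}|_X$.

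The $s^*\omega$-orthogonals of the fibers form an invariant connection. Parallel transport along the segments $t\mapsto t\rho$ identifies an invariant star-shaped neighborhood of $\{0\}\times X$ in $\mathfrak m^*\times X$ with an open subset of $S$. This identification is equivariant, and under it $\mu_{\mathfrak m}=\rho$.

**Comparing the forms.** By (2.2), the difference $\delta$ between $\omega$ and the form of $Y(X)$ is
$$\delta=s^*\omega-\omega_X-\mathbf d\langle\mu_{\mathfrak h}-\mathbf J_X,\theta\rangle .$$
It pulls back to zero on $\{\rho=0\}$, so the radial homotopy in $\rho$ gives an invariant primitive that vanishes there. At the base point the last term is zero, because $\mu_{\mathfrak h}$ and its differential vanish at $o$. The $\mathfrak m^*$-directions at $o$ are horizontal, so at the base point $\delta$ is just a skew form on $\mathfrak m^*$.

Adding any such form to the model form preserves nondegeneracy. Indeed, pairing a null vector with $\mathfrak m$ shows that its $\mathfrak m^*$-component is zero, and it is then null for the model form. Lemma 4.2 finishes the proof. ∎

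If the orbit is coisotropic, $X$ can be taken to be a point. In that case any slice already yields the model of [OR02].

**Remark 4.6 (The splitting is needed in Theorem 4.5)** On $M=T^*\mathbb R^2\times\mathbb C^2$ consider the functions
$$p_1,\quad p_2,\quad f_1=\tfrac12|z_1|^2,\quad f_2=\tfrac12|z_2|^2,\quad a=(q_1+p_2)f_1+q_2f_2 .$$
Their only nonzero brackets are $\{a,p_j\}=f_j$, and their flows are complete. They generate an action of a simply connected nilpotent group $G$. The orbit of the origin is isotropic, and $\mathfrak h$ is the ideal spanned by $a,f_1,f_2$. The map $u=(q_1,q_2+p_1):M\to G/H=\mathbb R^2$ is equivariant, so $u^{-1}(0)$ is an embedded slice.

Let $u'$ be any other equivariant germ at the origin. Each $w=u_i'-u_i$ Poisson commutes with the five functions. Thus $w$ is independent of $q$, $D_zw(0)=0$, and $f_1\partial_{p_1}w+f_2\partial_{p_2}w=0$. These conditions force $\mathbf dw(0)=0$, so $\{u_1',u_2'\}(0)=\{u_1,u_2\}(0)=1$. In an induced space $(T^*G\times X)/\!/H$, functions pulled back from $G/H$ commute. Hence $M$ is not modelled at the origin on any induced space. ♦

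The next result shows that no condition on a connected isotropy group short of compactness guarantees a tube. Its proof uses a flat perturbation in the spirit of [GS68, CG97].

**Theorem 4.7** *A connected Lie group $H$ is compact if and only if every canonical action of every Lie group has a slice at each point with isotropy group $H$.*

**Proof.** One direction is Corollary 4.4. Suppose that $H$ is not compact. We construct a $G$-manifold $Z$ and a point $z$ with isotropy $H$ such that there is no $\mathfrak g$-equivariant germ $u:(Z,z)\to(G/H,eH)$. A slice at $(z,0)\in T^*Z$ would produce such a germ, by projecting the tube to $G/H$ and restricting to the zero section.

Suppose first that some finite dimensional representation $R'$ of $H$ has a subrepresentation $R$ with no invariant complement. Let $G=H\ltimes R$ act affinely on $Z=R'$, and take $z=0$. The kernel of $T_0u$ would be an invariant complement, so $u$ does not exist.

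Otherwise $\mathfrak h$ is reductive and $H$ has no nontrivial homomorphism to $\mathbb R$. A connected group with compact Lie algebra is the product of a compact group and a vector group. So $\mathfrak h$ has a noncompact simple ideal $\mathfrak s$. Choose $x_0\ne0$ in $\mathfrak s$ with $\operatorname{ad}x_0$ diagonalizable over $\mathbb R$, and let $d$ be the multiplicity of its largest eigenvalue. On $\Lambda^d\mathfrak s$, the largest eigenvalue $r$ of $x_0$ is simple and positive.

Let $O\subset\mathfrak s$ consist of the elements $x$ that have, on $\Lambda^d\mathfrak s$, a simple real eigenvalue exceeding the real parts of all the others. This is an open condition on the characteristic polynomial, and $0\notin O$. The corresponding eigenline $\mathbb Rv_x$ depends smoothly and equivariantly on $x\in O$.

For each $k\geq1$, choose a smooth function $\phi_k\ge0$ of the characteristic polynomial, supported in $O$, with $\phi_k(x_0/k)>0$. For a Euclidean norm on $\Lambda^d\mathfrak s$, set
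$$c(h,x):=\sum_k\varepsilon_k\,\phi_k(x)\log\frac{|hv_x|}{|v_x|}.$$
Each term is smooth on $H\times\mathfrak s$, and we choose $\varepsilon_k>0$ so that the series converges in $C^\infty(H\times\mathfrak s)$. Then $c(hh',x)=c(h,h'x)+c(h',x)$ and $c(h,0)=0$. Hence $G=H\times\mathbb R$ acts on $Z=\mathfrak s\times\mathbb R$ by
$$(h,t)\cdot(x,y)=(hx,\ y+t+c(h,x)),$$
with isotropy $H$ at the origin.

An equivariant germ $u:Z\to G/H=\mathbb R$ satisfies $\partial_yu=1$ and is annihilated by $(x_0)_Z$. But at $(x_0/k,0)$ this generator equals $r\sum_j\varepsilon_j\phi_j(x_0/k)\,\partial_y$, which is nonzero. This is a contradiction. ∎

For particular orbits, the dynamics of $H$ can supply the slice, even when $H$ is not reductive.

**Proposition 4.8 (Flag orbits)** *Let $G$ be connected and semisimple, with finite center, and let it act canonically on $M$. Suppose that $H=G_m$ is parabolic and that $\dim M=2\dim G/H$. Then $G\cdot m$ has an open invariant neighborhood that is equivariantly symplectomorphic to the whole of $T^*(G/H)$.*

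**Proof.** Semisimplicity gives an equivariant momentum map $\mathbf J$. The group $H$ fixes no nonzero element of $\mathfrak g^*$, so $\mathbf J(m)=0$ and the orbit is Lagrangian. Choose $a$ in the split center of a Levi factor of $H$ that contracts the unipotent radical. Then $\operatorname{Ad}_a$ expands $\mathfrak g/\mathfrak h$, and $a^nha^{-n}$ converges in $H$, locally uniformly in $h\in H$.

Since $T_mM/\mathfrak g\cdot m\cong(\mathfrak g/\mathfrak h)^*$, the point $m$ is a hyperbolic fixed point of $a$. Its global stable manifold $S$ is injectively immersed, and $T_mS$ is complementary to $\mathfrak g\cdot m$. The identity $a^nhy=(a^nha^{-n})a^ny$ shows that $H$ preserves $S$. It also shows that $H$ acts smoothly on $S$, since for $(h,y)$ in a compact set a fixed power of $a$ takes $hy$ into the local stable manifold. As $a$ contracts $S$ and preserves $\omega$, we have $\omega|_S=0$.

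The generators of $\mathfrak h$ are tangent to the isotropic manifold $S$, so $\mathbf J(S)\subset\mathfrak h^\circ$. The map $\mathbf J:S\to\mathfrak h^\circ$ is a local diffeomorphism at $m$ that intertwines two global contractions. It is therefore a diffeomorphism. By (2.2), its inverse induces an equivariant local symplectomorphism
$$\phi:T^*(G/H)=G\times_H\mathfrak h^\circ\to M .$$

The map $\phi$ is injective on a neighborhood $O$ of the compact zero section. The map $\mathbf J\circ\phi$ is the cotangent momentum map, which is proper and vanishes only on the zero section. Suppose that $\phi(x)=\phi(x')$. After a translation, $x$ lies in the fiber $\mathfrak h^\circ$. Then $\mathbf J\phi(a^nx')=\mathbf J\phi(a^nx)\to0$. Both $a^nx$ and $a^nx'$ thus lie in $O$ for large $n$, and $x=x'$. ∎

# 5 Canonical actions on Poisson manifolds

Let $G$ now act by Poisson diffeomorphisms on $(M,\pi)$. Orbits need not be tangent to the symplectic leaves. Let $\mathcal T\subset T_mM$ be the tangent space to the leaf, and put
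$$\mathfrak l:=\{\xi\in\mathfrak g\mid\xi_M(m)\in\mathcal T\},\qquad N:=T_mM/(\mathfrak g\cdot m+\mathcal T).$$
Define $\Sigma$, $\mathfrak k$, and $V$ as in Section 2, using $\mathfrak l\cdot m\subset\mathcal T$ in place of $\mathfrak g\cdot m\subset T_mM$. Choose a splitting (2.1) of $\mathfrak g$.

The role of the Chu form will be played by a Dirac structure; see [Mei18] for background. We identify $\pi$ with its graph. We write $f^!L$ for pull-backs and $e^{\sigma}L:=\{(u,\alpha+\mathbf i_u\sigma)\mid(u,\alpha)\in L\}$ for gauge transforms. A Dirac structure is Poisson on the open set where its leafwise form is nondegenerate. We use two known results.

**(a)** Moser's method holds for a family $e^{\mathbf d\lambda_t}L$ of Poisson structures, with $Z_t$ defined by $(Z_t,-\dot\lambda_t)\in e^{\mathbf d\lambda_t}L$ [Mei18, Theorem 2.11]. Lemma 4.2 thus extends to such families.

**(b)** Let $i:P\hookrightarrow M$ be a closed submanifold transverse to the leaves. Let $(Z,\alpha)$ be a section of $\pi$ that vanishes on $P$, where the linear approximation of $Z$ along $P$ is the Euler field of the normal bundle. There is a unique maximal tubular neighborhood embedding $\psi$ that takes the Euler field to $Z$ [Mei21]. By [BLM19, Theorem 5.1], near $P$ we have
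$$\psi^!\pi=e^{\mathbf d\lambda}p^!i^!\pi,\qquad\lambda=\int_0^1t^{-1}\kappa_t^*\psi^*\alpha\,dt .$$
Here $p$ is the bundle projection and $\kappa_t$ is scalar multiplication. The form $\lambda$ vanishes on $P$. If $P$ and the section are $G$-invariant, uniqueness makes $\psi$ equivariant and $\lambda$ invariant, so the identity holds on an invariant neighborhood.

A ***core*** is an invariant Dirac structure $L$, defined near the zero section of $P=G\times_HN$, whose leaf at $[e,0]$ is tangent to the zero section. Write $\mathfrak l/\mathfrak h$ for the tangent space of this leaf, $\Sigma$ for its two-form, and $\mathfrak k/\mathfrak h$ for the kernel. Given an invariant splitting (2.1) and a symplectic representation $V$, set
$$Y(L,V):=\big(G\times_H(\mathfrak m^*\times V\times N),\ e^{\mathbf d\lambda^0}p^!L\big),$$
where $\lambda^0$ is (4.4) and $p$ is the projection to $P$. At the base point the leafwise form is (4.3) on $\mathfrak l/\mathfrak h\oplus\mathfrak m^*\oplus V$, with $\beta=\rho$ and $\tau=\omega_V$. Hence $Y(L,V)$ is Poisson near the zero section. For symplectic $M$, the core is just the form $\Sigma$ on $G/H$.

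**Theorem 5.1 (Poisson tubes)** *Suppose that the action has a linear slice at $m$, and that $\mathfrak g$ and $T_mM$ are completely reducible under $H$. Then $(M,\pi)$ is modelled at $m$, by a Poisson local diffeomorphism, on some $Y(L,V)$. The model is faithful if the slice is embedded. In particular, every proper canonical action has a faithful model at every point.*

*For compact $H$, the models $Y(L,V)$ and $Y(L',V')$ are isomorphic near their base points if and only if $V\cong V'$ as symplectic representations and $f^!L'=e^{\mathbf d\gamma}L$. Here $f$ is a pointed equivariant diffeomorphism defined near the zero section, and $\gamma$ is an invariant one-form vanishing on the zero section.*

**Proof.** Replace $M$ by $G\times_HS$, with $S\subset W$. Let $W_0$ be the image of $\mathcal T$ in $W$, and split $W=W_0\oplus N$ invariantly. In the left trivialization, the pull-back of $\pi$ to $G\times S$ is an $H$-equivariant family of subspaces
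$$D_w\subset(\mathfrak g\oplus W)\oplus(\mathfrak g\oplus W)^* .$$
The projection $D_0\to W_0$ is onto. By complete reducibility it has an equivariant right inverse, and $D_0$ has an invariant complement. For $w$ in an invariant neighborhood of $0$, the space $D_w$ is a graph over $D_0$, so we obtain maps $W_0\to D_w$. Composing with the inverse of their $W_0$-components gives equivariant right inverses $\sigma_w:W_0\to D_w$ on a smaller invariant neighborhood.

On that neighborhood, $P=G\times_HN$ is transverse to the leaves and $L:=i^!\pi$ is a core. The section $(w_0,n)\mapsto\sigma_{(w_0,n)}(w_0)$ descends to an invariant section of $\pi$ as in (b). We may therefore assume that $\pi=e^{\mathbf d\lambda}p^!L$ on an invariant neighborhood in $G\times_H(W_0\times N)$.

Let $b$ be the leafwise form on $\mathfrak l/\mathfrak h\oplus W_0$ at the base point. Extend covectors on $\mathfrak l$ by zero on an invariant complement of $\mathfrak q\cap\mathfrak l$ in $\mathfrak q$. This defines $\lambda_b$ as in the proof of Theorem 4.3(iii). Along the segment from $\lambda$ to $\lambda_b$, the leafwise form at the base point is constantly $b$. Apply (a) to this segment, and then to the path $\lambda_{b_t}$ of that proof, which ends at $\lambda^0$. All these one-forms vanish on $P$, so the resulting map restricts to the inclusion on $P$.

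Now let $H$ be compact. An isomorphism $\Theta$ of models identifies their symplectic normal spaces. Put $f:=p'\circ\Theta|_P$. At the base point, $Tf$ is the identity on $\mathfrak g/\mathfrak h$, and it induces the isomorphism $N\to N'$ defined by $T\Theta$. Hence $f$ is a diffeomorphism near the zero section. Pulling the second model back by $\Theta|_P$ gives $f^!L'=e^{\mathbf d\gamma}L$, with $\gamma=-(\Theta|_P)^*\lambda^0$.

Conversely, suppose that $f$ and $\gamma$ are given. The two cores have the same $\mathfrak l$ and $\Sigma$. By the first part we may use the same splitting (2.1) for both, and we identify $V$ with $V'$. Write $f[e,n]=[\exp\xi(n),\varphi(n)]$, with $\xi(n)\in\mathfrak m\oplus\mathfrak q$ and with $\xi,\varphi$ equivariant. Lift $f$ by
$$[g,\rho,v,n]\mapsto[g\exp\xi(n),\rho,v,\varphi(n)].$$
The pull-back of the second model is a gauge transform of the first by the differential of an invariant one-form that vanishes at the base point. The leafwise forms at that point agree, so (a) applies. ∎

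Finally, we drop all hypotheses. Realize a ball in $N$ as a submanifold of $M$ through $m$, with tangent space complementary to $\mathfrak g\cdot m+\mathcal T$. Let $L$ be the pull-back of $\pi$ under the action map $G\times N\to M$. The space
$$E:=\big(G\times\mathfrak k^*\times V\times N,\ e^{\omega_V-\mathbf d\langle\nu,\theta\rangle}p^!L\big)$$
is Poisson near $G\times\{0\}$, being a model $Y(L,V)$ with trivial isotropy.

**Theorem 5.2 (Slice Theorem for arbitrary canonical actions on Poisson manifolds)** *Let a Lie group $G$ act canonically on $(M,\pi)$, and let $m\in M$. There is a map $F$ from a neighborhood of $0$ in $\mathfrak m^*\times V\times N$ to $\mathfrak h^*$, with $F(0)=0$ and $DF(0)=0$, such that*
$$C_F:=\{\nu=\rho+F(\rho,v,n)\}$$
*is coisotropic in $E$. There is also an equivariant submersion $\Phi$ from $C_F$ onto an open invariant neighborhood of $G\cdot m$, such that $\Phi^!\pi$ is the Dirac structure that $C_F$ inherits from $E$.*

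**Proof.** Choose a transversal $S\supset N$ to the orbit, parametrized by a ball in $\mathfrak m^*\times V\times N$, whose derivative on $\mathfrak m^*\times V$ is a Witt map for $\mathfrak l\cdot m\subset\mathcal T$. Let $\Phi:G\times S\to M$ be the action map. Thicken $G\times S$, in the manner of Gotay [Got82], to
$$\big(G\times S\times\mathfrak h^*,\ e^{-\mathbf d\langle\eta,\theta\rangle}\mathrm{pr}^!\Phi^!\pi\big),$$
where $\eta$ is the coordinate on $\mathfrak h^*$. At the base point the leaf has tangent space $\mathfrak l\oplus\mathfrak k^*\oplus V$, and its form is (2.3) with $\nu=0$. The thickening is therefore Poisson near $G\times\{0\}$.

The group $G$ acts freely and properly on the thickening, with core $L$. Theorem 5.1 identifies it with $E$ near $G\times\{0\}$, by a map that is the identity on $G\times N$. At the base point, the tangent space of $G\times S\times\{0\}$ is the sum of $\mathfrak g$, $N$, and the leafwise symplectic orthogonal of $\mathfrak h$. In $E$, this sum is $\mathfrak g\oplus\mathfrak m^*\oplus V\oplus N$. The image of $G\times S\times\{0\}$ is thus an invariant graph $C_F$ with $F(0)=0$ and $DF(0)=0$.

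The induced Dirac structure on $C_F$ is $\Phi^!\pi$. Its kernel is $TC_F\cap\pi_E^\sharp(TC_F^\circ)$, and it is also $\ker T\Phi$, whose rank is $\dim\mathfrak h=\operatorname{codim}C_F$. Hence $\pi_E^\sharp(TC_F^\circ)\subset TC_F$, that is, $C_F$ is coisotropic. ∎

**Remark 5.3 (Scope)** Theorem 2.3 classifies germs of infinitesimal actions at a point. It does not say which components of the fibers of $\Phi$ are identified by a recurrent action, nor that every $M_F$ extends to a global $G$-space. On Poisson manifolds we have proved the existence of the normal form in general, and its uniqueness only for compact isotropy. ♦

## References

[Ben02] Y. Benoist. Actions symplectiques de groupes compacts. *Geom. Dedicata* 89 (2002).

[BKM23] R. Braddell, A. Kiesenhofer, and E. Miranda. A $b$-symplectic slice theorem. *Bull. London Math. Soc.* 55 (2023).

[BLM19] H. Bursztyn, H. Lima, and E. Meinrenken. Splitting theorems for Poisson and related structures. *J. reine angew. Math.* 754 (2019). arXiv:1605.05386.

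[CG97] G. Cairns and É. Ghys. The local linearization problem for smooth $SL(n)$-actions. *Enseign. Math.* 43 (1997).

[CGL25] P. Crooks, R. Goldin, and Y. Loizides. Slices for reductive group actions in algebraic and holomorphic symplectic geometry. arXiv:2512.02956.

[FM17] P. Frejlich and I. Mărcuţ. The normal form theorem around Poisson transversals. *Pacific J. Math.* 287 (2017).

[FM23] P. Frejlich and I. Mărcuţ. Normal forms for principal Poisson Hamiltonian spaces. arXiv:2302.02062.

[Got82] M. J. Gotay. On coisotropic imbeddings of presymplectic manifolds. *Proc. Amer. Math. Soc.* 84 (1982).

[GS68] V. Guillemin and S. Sternberg. Remarks on a paper of Hermann. *Trans. Amer. Math. Soc.* 130 (1968).

[GS84] V. Guillemin and S. Sternberg. A normal form for the moment map. In *Differential Geometric Methods in Mathematical Physics*. Reidel, 1984.

[GS84b] V. Guillemin and S. Sternberg. *Symplectic Techniques in Physics*. Cambridge University Press, 1984.

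[Kus67] A. G. Kushnirenko. Linear-equivalent action of a semisimple Lie group in the neighborhood of a stationary point. *Funct. Anal. Appl.* 1 (1967).

[Los06] I. V. Losev. Symplectic slices for actions of reductive groups. *Sb. Math.* 197 (2006).

[Mar85] C.-M. Marle. Modèle d'action hamiltonienne d'un groupe de Lie sur une variété symplectique. *Rend. Sem. Mat. Univ. Politec. Torino* 43 (1985).

[Mei18] E. Meinrenken. Poisson geometry from a Dirac perspective. *Lett. Math. Phys.* 108 (2018). arXiv:1612.00559.

[Mei21] E. Meinrenken. Euler-like vector fields, normal forms, and isotropic embeddings. *Indag. Math.* 32 (2021). arXiv:2001.10518.

[Mir15] E. Miranda. A note on symplectic and Poisson linearization of semisimple Lie algebra actions. arXiv:1503.03840.

[OR02] J.-P. Ortega and T. S. Ratiu. A symplectic slice theorem. *Lett. Math. Phys.* 59 (2002). arXiv:math/0110084.

[Pal61] R. S. Palais. On the existence of slices for actions of non-compact Lie groups. *Ann. of Math.* 73 (1961).

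[Sja95] R. Sjamaar. Holomorphic slices, symplectic reduction and multiplicities of representations. *Ann. of Math.* 141 (1995).

[TZ11] D. A. Timashev and V. S. Zhgoon. Hamiltonian actions on symplectic varieties with invariant Lagrangian subvarieties. arXiv:1109.5239.

[Zie14] F. Ziegler. Symplectic Mackey theory. arXiv:1410.7950.
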